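\documentclass[fleqn,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem*{rmk}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}

\title{Unrestricted Rules: Imitation Selects Joint-Profit Maximization in Every Finite Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study firms that choose behavioral rules by imitation when any rule may be tried. Firms mostly copy the rules of their current rivals. Occasionally they consult the record of a firm in another market or at an earlier date. We show that, in every finite game and from every initial state, average profits come arbitrarily close to the joint-profit maximum, provided that rules are evaluated over long epochs, records are numerous, consultations are rare, and mistakes in rule choice are rarer still. Mistakes do not depend on payoffs, and no rule has to be stable. The reason is that imitation among rivals is a fair zero-sum contest, which an efficient rule can enter at almost no cost. In Cournot oligopoly with proportional imitation, one trigger rule suffices to produce collusion, with polynomial bounds, whichever other rules are present. If only fixed quantities are available, sharp imitation of rivals yields the Walrasian outcome instead.
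\end{abstract}

\section{Introduction}

The outcome of a market depends on the rules that firms follow, and firms tend to copy rules that have done well. Which outcomes does this process favor? Ding, Weidenholzer and Zhang (2025) answer the question for a Cournot oligopoly with two rules, myopic best response and imitation. They find that the Nash and the Walrasian outcome both persist. But an answer obtained from a short list of rules can be overturned by the next rule added to the list. We therefore let firms try any rule, and we let the game be any finite game.

In our model there are $K$ markets with $n$ firms each. A rule is a strategy for an epoch of $T$ periods. After each epoch a firm normally copies a firm in its own market, possibly itself, according to a smooth function of their profits. With a small probability $\alpha$ it samples a record from the last $M$ epochs, and it is more likely to adopt the recorded rule if the recorded profit is high. With a smaller probability $\mu$ it adopts a rule at random. Both a single market with a long memory and many markets with a short memory are covered.

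Two benchmarks suggest that little cooperation should be expected. First, imitation of rivals rewards relative profit, which is why it leads to the Walrasian quantity (Vega-Redondo, 1997). Second, rules that cooperate are prone to being replaced by lenient variants, which can then be exploited (Garc\'ia and van Veelen, 2016). In our model the first force operates in almost every revision, and nothing prevents the second.

Nevertheless, our main result (Proposition \ref{prop:main}) shows that the average profit is nearly the largest that the game allows. The shortfall is bounded explicitly, at every horizon and from every initial state. The game need not be symmetric, aggregative, or a social dilemma. The criterion for copying rivals need not even favor high profits.

The argument has three parts. When two rules meet in a market, their users form two teams that compete to be copied. This contest is zero-sum and treats the two rules alike, so by the minimax theorem a team that plays it optimally is at no disadvantage. Next, a rule can use a short password to learn which firms share it. It can then play the contest optimally against strangers and maximize joint profit when there are none. Finally, such a rule spreads through the records at a rate proportional to the shortfall of average profit. It cannot spread forever, so the shortfall must be small on average.

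In Cournot oligopoly with proportional imitation no password is needed. It is enough that firms sometimes try a rule that starts at the collusive quantity and reverts to the Walrasian one (Proposition \ref{prop:trigger}). The relative-profit advantage of the Walrasian quantity is what protects this rule. The records alone do not produce collusion: if all rules are fixed quantities and rivals are imitated sharply, the outcome remains Walrasian (Proposition \ref{prop:walras}).

\subsection*{Related literature}

Schipper (2009) and Ding et al.\ (2025) study imitators and best responders in Cournot oligopoly. Al\'os-Ferrer (2004) shows that memory supports quantities between the Nash and the Walrasian level. Bergin and Bernhardt (2009) obtain collusion when firms imitate \emph{actions} with high average historical payoffs. We study contingent rules, and our firms compare single records. In the long experiments of Friedman et al.\ (2015), output first becomes highly competitive and later moves towards collusion.

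Juang and Sabourian (2021) allow rich sets of rules in general games and select outcomes that maximize the lowest payoff. Their result needs agents who do badly to mutate more often. Payoff-dependent experimentation also drives the selection results of Marden, Young and Pao (2014) and Wang and Wu (2026). Our mistakes are independent of payoffs.

Passwords go back to the secret handshake of Robson (1990). Fudenberg and Maskin (1990) and Binmore and Samuelson (1992) derive efficiency from static stability in repeated games, using infinitesimal noise or complexity costs. Levine and Pesendorfer (2007) obtain dynamic results when players can identify each other's strategies. Here a password is a sequence of ordinary actions, which other rules may fake or punish.

The closest dynamics is that of Murase, Hilbe and Baek (2022), who combine frequent imitation within groups with rare imitation across groups for memory-one strategies in the prisoner's dilemma. Murase and Baek (2023) simulate longer memories. They find that ``friendly rivals'', strategies that are both cooperative and unbeatable, become dominant and bring about nearly full cooperation. Our contenders generalize these strategies, and the unbeatable rules of Duersch, Oechssler and Schipper (2012), to games in which a minority may be unable to avoid being beaten. Van Veelen et al.\ (2012) and Nowak (2026) also report high cooperation in simulations with large strategy spaces. We know of no earlier proof that imitation with payoff-independent mistakes selects efficiency among all strategies of an arbitrary game.

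Section \ref{sec:model} sets out the model, Section \ref{sec:results} states the results, and Section \ref{sec:conclusion} discusses their limits. The proofs are in Appendix \ref{app}.

\section{The model}\label{sec:model}

\subsection{The base game}

A market has $n\ge2$ positions, $N=\{1,\dots,n\}$, each held by one firm. Actions lie in a finite set $\Gamma$ with $|\Gamma|\ge2$. The profit functions $\pi_i:\Gamma^n\to[0,1]$ are arbitrary. The range $[0,1]$ is a normalization, obtained by applying the same increasing affine map to all profits.

The leading example is \emph{Cournot oligopoly}, where profit before normalization is $p(Q)q_i-c(q_i)$ with $Q=\sum_jq_j$. Inverse demand $p$ decreases strictly until it reaches zero and then stays there. The cost $c$ is strictly increasing and convex. We assume that $\Gamma$ contains a \emph{Walrasian quantity} $q^W>0$, which maximizes $p(nq^W)q-c(q)$ over $q\ge0$, and a \emph{collusive quantity} $q^C$, which maximizes $p(nq)q-c(q)$. By convexity, the profile $(q^C,\dots,q^C)$ maximizes joint profit. Let $\pi^C$ be the normalized profit of a firm at this profile.

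\subsection{The dynamic process}

The game is played in $K\ge1$ markets. Time is divided into epochs of $T\ge2$ periods. Firms keep their rules during an epoch and revise them at its end.

\subsubsection{Action choice}

A \emph{rule} prescribes a lottery over $\Gamma$ as a function of the firm's position and of the action profiles played in its market earlier in the epoch. Firms randomize independently, even if they use the same rule. They do not see their rivals' rules during play. With probability $\varepsilon\in[0,1)$, independently across firms and periods, the prescribed action is replaced by a uniform draw from $\Gamma$.

The set $\R$ of available rules is finite. We call it \emph{complete} if it contains every rule whose prescriptions are all either sure actions or the uniform lottery. A complete set may also contain other rules, such as best response or imitation with inertia.

Let $f_i$ be the realized average profit of firm $i$ in an epoch, let $f=(f_1,\dots,f_n)$, and let $\bar f=\frac1n\sum_if_i$. Write $V(r)$ for the expectation of $\bar f$ when all firms in a market use rule $r$. Let $V^*$ be the largest expected value of $\frac1n\sum_i\pi_i$ in one period, over all profiles of prescribed actions. No profile of rules gives $\E\bar f>V^*$. If $\varepsilon=0$, then $nV^*$ is the maximal joint profit. In Cournot oligopoly, $\pi^C-n\varepsilon\le V^*\le\pi^C$.

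\subsubsection{Rule revision}

A \emph{local criterion} gives the probability $\lambda_{ij}(f)$ that firm $i$ adopts the rule of firm $j$ in its own market, where $\sum_j\lambda_{ij}(f)=1$. Inertia is part of $\lambda_{ii}$. We assume only that each $\lambda_{ij}$ is Lipschitz continuous and that $\lambda_{ij}\ge\beta$ for some $\beta>0$. Such criteria satisfy the \textit{No-Birth} and \textit{Survival-of-the-Fittest} principles of Ding et al.\ (2025).

\begin{example}
The \emph{logit} criterion with revision rate $\gamma\in(0,1)$ and precision $\kappa$ is
\[
\lambda_{ij}(f)=(1-\gamma)\mathbf 1\{i=j\}+\gamma\,\frac{e^{\kappa f_j}}{\sum_le^{\kappa f_l}}.
\]
For large $\kappa$ it approximates imitation of the most profitable firm.
\end{example}

\begin{example}
A criterion is \emph{proportional} (Schlag, 1998) if there is $\sigma\ge0$ such that $\lambda_{ij}(f)-\lambda_{ji}(f)=\sigma(f_j-f_i)$ for $i\ne j$. One instance is $\lambda_{ij}=\gamma(2+f_j-f_i)/(3n)$ for $j\ne i$.
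\end{example}

In each epoch every firm leaves a \emph{record}, consisting of its rule and its profit $f_i$. At the end of epoch $\tau$, the $nKM$ records of epochs $\tau-M,\dots,\tau-1$ are available. A firm that consults them draws one uniformly. If the recorded profit is $x$, it adopts the recorded rule with probability $w(x)$, where $w:[0,1]\to(0,1]$ is affine and strictly increasing.

\subsection{Mistakes and long-run outcomes}

Fix $0<\mu\le\alpha\le1/2$ and a distribution $\nu$ with full support on $\R$. At the end of each epoch, each firm independently does one of the following.
\begin{enumerate}
\item With probability $\mu$ it makes a mistake and draws a rule from $\nu$.
\item With probability $\alpha$ it consults the records. If it rejects the sampled rule, it applies the local criterion.
\item Otherwise it applies the local criterion.
\end{enumerate}
The rules in epoch $1$ and the initial records are arbitrary. Let $\Pi_t$ be the expected profit per firm and period over epochs $1,\dots,t$. Our bounds on $\Pi_t$ involve, for a number $\nu_0\in(0,1]$ specified in each result, the error term
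\begin{equation}\label{eq:Delta}
\Delta=\alpha\log\frac1\alpha+\frac\mu\alpha+\frac1{\mu\nu_0\sqrt{\alpha KM}}+\frac{M+1/\alpha}{t}\,\log\frac1{\mu\nu_0}.
\end{equation}
It is small if, in this order, $\alpha$ is small, $\mu/\alpha$ is small, $KM$ is large, and $t$ is large.

\section{Results}\label{sec:results}

Call a market \emph{monomorphic} if its firms use the same rule, and \emph{mixed} otherwise. A \emph{team} is a nonempty proper subset $A$ of $N$. Put $\zeta=\beta^n$. Under the local criterion, all firms copy any given firm with probability at least $\zeta$.

Suppose that team $A$ uses rule $s$, the other firms use rule $r$, one epoch is played, and all firms apply the local criterion. Let $A'$ be the set of firms that copy a member of $A$, and write $\E^{s,r}_A$ for the expectation.

\begin{defn}
Let $v:2^N\to[0,1]$ satisfy $v(\emptyset)=0$, $v(N)=1$, and $\zeta\le v(A)\le1-\zeta$ for all teams $A$. Suppose that $\rho_+\ge\rho_-$, where
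\[
\rho_+=\sum_{i\in N}v(\{i\}),\qquad \rho_-=\sum_{i\in N}\bigl(1-v(N\setminus\{i\})\bigr).
\]
Given $\delta\ge0$, a rule $r\neq s$ is \emph{harmful} to $s$ if $\E^{s,r}_Av(A')<v(A)-\delta$ for some team $A$. A lottery over rules $s\in\R$ is a \emph{$\delta$-contender} with function $v$ if every $r\in\R$ is harmful to $s$ with probability at most $\delta$.
\end{defn}

One can think of $v(A)$ as a guaranteed chance of taking over a market from the positions $A$. Then $\rho_+$ measures how easily $s$ enters a market, and $\rho_-$ how easily it is displaced. The lottery is a device of the proof. Firms use individual rules, and every rule in its support arises only by mistake or imitation.

Our first lemma holds for any set of rules. It shows how a contender restricts the long run.

\begin{lemma}\label{lem:selection}
Consider a $\delta$-contender, and suppose that $V(s)\ge V$ and $\nu(s)\ge\nu_0$ for all $s$ in its support, where $V\in[0,1]$. Let $S_t$ be the expected share of markets in which all firms use $s$, averaged over epochs $1,\dots,t$ and over the lottery. Then, for all $t\ge1$,
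\begin{equation}\label{eq:selection}
1-\frac{w(\Pi_t)}{w(V)}+(1-S_t)\log\frac{\rho_+}{\rho_-}\le C(\delta+\Delta),
\end{equation}
where $C$ depends only on $n$, $\beta$ and $w$.
\end{lemma}

The left side is a lower bound on the rate at which $s$ spreads, in suitable units. It adds an advantage in absolute profit to an advantage in contests with rivals. The lemma says that this rate cannot stay positive.

The next lemma shows that contests with rivals are fair. A \emph{plan} for a team specifies a pure strategy for each of its members.

\begin{lemma}\label{lem:contest}
For every epoch length there is a function $v$ with $v(\emptyset)=0$, $v(N)=1$, and
\[
v(A)+v(N\setminus A)=1,\qquad v(A)\ge\zeta\qquad\text{for all teams }A,
\]
such that each team $A$ has a lottery $x_A$ over plans that guarantees $\E\, v(A')\ge v(A)$, whatever strategies the other firms use.
\end{lemma}

In particular $\rho_+=\rho_-$. A lone firm may do badly against $n-1$ opponents, but it then does equally well when the roles are reversed. To use $x_A$, the members of a team must recognize each other and correlate their play. Rules have no special means of doing either, but they can do both approximately through their actions.

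\begin{lemma}\label{lem:password}
If $\R$ is complete, there is a $\delta$-contender with $\delta=C(\log T)/T$ such that $V(s)\ge V^*-\delta$ for all $s$ in its support. The constant $C$ depends only on $n$, $|\Gamma|$, $\varepsilon$ and $\lambda$.
\end{lemma}

Combining Lemmas \ref{lem:selection} and \ref{lem:password} gives the main result.

\begin{proposition}\label{prop:main}
Let $\R$ be complete and let $\nu_0=\min_{r\in\R}\nu(r)$. For every base game, local criterion and initial state, and for all $t\ge1$,
\[
0\le V^*-\Pi_t\le C\Bigl(\frac{\log T}{T}+\Delta\Bigr).
\]
The same upper bound holds for the expected average of $V^*-V(r)$ over the rules $r$ used by all firms in epochs $1,\dots,t$. The constant $C$ depends only on $n$, $|\Gamma|$, $\varepsilon$, $\lambda$ and $w$.
\end{proposition}

Thus, for any tolerance, if $T$ is large, $\alpha$ and $\mu/\alpha$ are small, and then $KM$ is large, long-run profit is within that tolerance of $V^*$. Most firms, most of the time, use rules that nearly maximize joint profit when shared. The proposition does not say that any one rule prevails. A contender may give way to a lenient rule, which may then be exploited. The proposition bounds the profit lost in all such episodes together.

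A complete set of rules is enormous, and so is the number of records that Proposition \ref{prop:main} requires. In Cournot oligopoly this can be avoided. The \emph{trigger rule} produces $q^C$ until the number of periods of the epoch in which some output differed from $q^C$ exceeds $n\varepsilon T+\sqrt{T\log T}$. From then on it produces $q^W$.

\begin{proposition}\label{prop:trigger}
Consider Cournot oligopoly with a proportional criterion. Let $\R$ be any finite set that contains the trigger rule, and let $\nu_0$ be the probability of that rule under $\nu$. For every initial state and all $t\ge1$,
\[
0\le\pi^C-\Pi_t\le C\Bigl(\varepsilon+\sqrt{\frac{\log T}{T}}+\Delta\Bigr),
\]
where $C$ depends only on $n$, $\lambda$ and $w$.
\end{proposition}

The bound does not depend on the number or the sophistication of the other rules. The epoch length, number of records and horizon needed for a given accuracy are polynomial in the inverse accuracy and in $1/\nu_0$.

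One might suspect that consulting records favors collusion whatever the rules are. It does not. A \emph{constant rule} prescribes the same quantity in all circumstances.

\begin{proposition}\label{prop:walras}
Consider Cournot oligopoly with $\varepsilon=0$ and the logit criterion. Let $\R$ consist of the constant rules, and let $\nu_0$ be the probability of the constant rule $q^W$. For all large $\kappa$, the expected share of markets in which some output differs from $q^W$, averaged over epochs $1,\dots,t$, is at most $C_1/\kappa+C\Delta$. Here $C_1$ depends only on the base game and $w$, and $C$ only on $n$, $\gamma$, $\kappa$ and $w$.
\end{proposition}

Proposition \ref{prop:main} applies to every fixed $\kappa$. With the same revision criteria, enlarging the set of rules therefore moves the outcome from Walrasian to collusive.

\begin{rmk}
The records are needed too. If $\alpha=0$ and $0<\mu\le1/2$, every rule $r$ is used by all firms of a market with long-run frequency at least $2^{-n}\zeta\nu(r)/(2n+1)$, whatever $T$, $K$ and $M$ are. If $\nu$ gives weight $1/2$ to an inefficient constant rule, profit thus stays bounded away from $V^*$.
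\end{rmk}

\begin{example}
Take the numerical example of Ding et al.\ (2025), with $n=4$, $p(Q)=\max\{90-Q,0\}$ and $c(q)=q^2/2$. The Walrasian, Nash and collusive quantities are $18$, $15$ and $10$, with profits $162$, $337.5$ and $450$. With their two rules, and rule mistakes rarer than action mistakes, they obtain the first two outcomes. In our dynamics with a proportional criterion and small $\varepsilon$, profit approaches $450$ as soon as firms sometimes try producing $10$ and reverting to $18$, whatever else they try.
\end{example}

\section{Conclusion}\label{sec:conclusion}

When firms imitate rules and may try any rule, competition for relative profit is no obstacle to efficiency. It is a fair contest, and rare comparisons of absolute profit decide the outcome. Proposition \ref{prop:trigger} is also robust to costs of using rules. If profits are measured net of nonnegative rule costs, and the trigger rule costs $k$ per period, the same proof applies with $k$ added inside the parentheses.

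Our results have limits. Rules restart in each epoch. The local criterion is smooth and gives every firm some chance of being copied, so exact imitation of the best is only approximated. The number of records must be large relative to $1/\mu$, so we do not characterize the stochastically stable states obtained by letting $\mu\to0$ first. Finally, the bounds are informative only for small $\alpha$. It remains open which outcomes are selected when records are consulted often.

\appendix
\section{Appendix: Main Proofs}\label{app}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

In each proof, $C$ denotes positive constants that may change from line to line and depend only on the parameters named in the statement.

\subsection{}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:selection}}]
The proof adapts the logarithmic Lyapunov function of the replicator dynamics (Hofbauer and Sigmund, 1998). Put $\eta=\delta+\alpha\log(1/\alpha)$. Since $n\zeta\le\rho_-\le\rho_+\le n$, the left side of \eqref{eq:selection} is at most $1+\log(1/\zeta)$. We may therefore assume that $\eta$, and hence $\alpha$, is smaller than a suitable constant. Fix a rule $s$ in the support of the contender. ``Harmful'' refers to this $s$.

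Let $\F_\tau$ be the history up to the start of epoch $\tau$, including the rules then in use. Let $z_\tau(r)$ be the sum of $w(\text{profit})$ over the records of epochs $\tau-M,\dots,\tau-1$ that bear rule $r$, divided by $nKM$. Put $z_\tau=\sum_rz_\tau(r)$.

Say that a rule \emph{arrives} at a firm if the firm adopts it by mistake or from a record. Given $\F_\tau$, arrivals at the end of epoch $\tau$ are independent across firms and independent of play in that epoch. Rule $r$ arrives at a given firm with probability $a_\tau(r)=\alpha z_\tau(r)+\mu\nu(r)$. Define
\[
a_\tau=\sum_ra_\tau(r)=\alpha z_\tau+\mu,\qquad I_\tau=a_\tau(s),\qquad J_\tau=\sum_{r\text{ harmful}}a_\tau(r).
\]
Then $\alpha w(0)\le a_\tau\le2\alpha$ and $I_\tau\ge\mu\nu_0$. Each of $a_\tau$ and $J_\tau$ changes by at most $\alpha/M$ from one epoch to the next.

Let $m_\tau$ be the share of mixed markets. Local revision makes a market monomorphic with probability at least $\zeta$, and an arrival occurs in it with probability at most $2n\alpha$. Hence $\E m_{\tau+1}\le(1-\zeta)\E m_\tau+2n\alpha$, and
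\begin{equation}\label{eq:mixed}
\E m_\tau\le(1-\zeta)^{\tau-1}+2n\alpha/\zeta .
\end{equation}

\medskip\noindent\textbf{Step 1: Weighting markets.}
Put $\theta=(\delta+2(n+1)\alpha)/\zeta$. We may assume $\theta\le\zeta/2$. Give a market the weight
\[
h=\begin{cases}
1&\text{if all firms use }s,\\
v(A)-\theta&\text{if a team $A$ uses $s$ and the rest share one non-harmful rule }r\ne s,\\
\zeta/2&\text{if $s$ is present in any other way,}\\
0&\text{if $s$ is absent.}
\end{cases}
\]
Thus $h\ge\zeta/2$ whenever $s$ is present.

In a mixed market containing $s$, purely local revision raises the expectation of $h$ by at least $2(n+1)\alpha$. In the second case of the definition, the market becomes monomorphic with probability at least $\zeta$, so the gain is at least $\theta\zeta-\delta=2(n+1)\alpha$. In the third case, all firms copy a user of $s$ with probability at least $\zeta$, so the gain is at least $\zeta/2\ge\theta\ge2(n+1)\alpha$. In all other markets, local revision leaves $h$ unchanged.

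Now include arrivals. Let $h'$ be the weight of the market in the next epoch, and put
\[
D_\tau=(\rho_-+n\theta+2n^2\alpha)a_\tau+nJ_\tau .
\]
Set $e=\rho_-$ if all firms use $s$. Set $e=(1-2\alpha)^{n-1}(\rho_+-n\theta)$ if all use the same non-harmful rule $r\ne s$. Set $e=\zeta/2$ otherwise. We claim that every market satisfies
\begin{equation}\label{eq:onestep}
\E[h'\mid\F_\tau]\ge(1-D_\tau)h+eI_\tau .
\end{equation}
There are four cases.
\begin{enumerate}
\item \emph{All firms use $s$.} The weight falls only if another rule arrives. A single such arrival, of a non-harmful rule at firm $i$, costs $1-v(N\setminus\{i\})+\theta$ and has probability at most $a_\tau-I_\tau$. A harmful arrival has probability at most $nJ_\tau$. Two or more arrivals have probability at most $n^2a_\tau^2\le2n^2\alpha a_\tau$. The expected loss is thus at most $D_\tau-\rho_-I_\tau$.
\item \emph{All firms use the same non-harmful $r\ne s$.} For each $i$, with probability at least $I_\tau(1-2\alpha)^{n-1}$, rule $s$ arrives at $i$ and nothing else arrives. Then $h'=v(\{i\})-\theta$. Sum over $i$.
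\item \emph{Any other market without $s$.} Rule $s$ arrives at firm $1$ with probability $I_\tau$, and then $h'\ge\zeta/2$.
\item \emph{A mixed market containing $s$.} Arrivals reduce the expected weight by at most $2n\alpha$. Hence $\E[h'\mid\F_\tau]\ge h+2\alpha\ge h+I_\tau$.
\end{enumerate}

Let $H_\tau$ and $\bar e_\tau$ be the averages of $h$ and $e$ over markets. Let $P_\tau$ be the share of markets in which all firms use $s$. Let $B_\tau$ be the share that are mixed or use a harmful rule throughout. By concavity of the logarithm,
\begin{equation}\label{eq:loge}
\log\frac{\bar e_\tau}{\rho_-}\ge(1-P_\tau)\log\frac{\rho_+}{\rho_-}-C\eta-CB_\tau .
\end{equation}
We also have $1/C\le\bar e_\tau\le n$, as well as
\[
\alpha/C\le n\zeta a_\tau\le D_\tau\le C\alpha\le1/2,\qquad |D_{\tau+1}-D_\tau|\le C\alpha/M .
\]

\medskip\noindent\textbf{Step 2: Separating the noise.}
Put $\xi_{\tau+1}=H_{\tau+1}-\E[H_{\tau+1}\mid\F_\tau]$. Markets move independently given $\F_\tau$, so $\E[\xi_{\tau+1}^2\mid\F_\tau]\le1/K$. Define $u_1=H_1$, $X_1=0$, and
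\[
u_{\tau+1}=(1-D_\tau)u_\tau+\bar e_\tau I_\tau,\qquad X_{\tau+1}=(1-D_\tau)X_\tau+\xi_{\tau+1}.
\]
By \eqref{eq:onestep} and induction, $H_\tau\ge u_\tau+X_\tau$. Since $\mu\nu_0/C\le\bar e_\tau I_\tau\le D_\tau/\zeta$, we have $\mu\nu_0/C\le u_\tau\le1/\zeta$ for $\tau\ge2$. Hence
\begin{equation}\label{eq:logu}
|\log u_\tau|\le C\log\frac1{\mu\nu_0}\qquad(\tau\ge2).
\end{equation}

Write $\|\cdot\|$ for the $L^2$ norm. From $\E X_{\tau+1}^2\le(1-\alpha/C)\E X_\tau^2+1/K$ we get $\|X_\tau\|\le C(\alpha K)^{-1/2}$. Let $W$ be a set of $M$ consecutive epochs, and sum the identity
\[
X_k=\frac{X_k-X_{k+1}}{D_k}+\frac{\xi_{k+1}}{D_k}
\]
over $k\in W$. We have $1/D_k\le C/\alpha$ and $|1/D_{k+1}-1/D_k|\le C/(\alpha M)$. Summation by parts therefore bounds the norm of the first sum by $C\alpha^{-1}(\alpha K)^{-1/2}$. The second is a sum of martingale differences, with norm at most $C\alpha^{-1}(M/K)^{1/2}$. Thus
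\begin{equation}\label{eq:X}
\Bigl\|\frac1M\sum_{k\in W}X_k\Bigr\|\le C\alpha^{-3/2}(KM)^{-1/2}.
\end{equation}

\medskip\noindent\textbf{Step 3: From weights to records.}
Let $\ell=\lceil\zeta^{-1}\log(1/\alpha)\rceil$, so that $(1-\zeta)^\ell\le\alpha$. Call a market \emph{good at $k$} if none of its firms makes a rule mistake or consults the records at the end of epochs $k,\dots,k+\ell-1$, and all of them use $s$ in epoch $k+\ell$. Let $G_k$ be the sum, over these markets, of $w(\bar f)$ in epoch $k+\ell$, divided by $K$.

The first requirement holds with probability at least $(1-2\alpha)^{n\ell}$. Given it, the market evolves by local revision alone. Its weight is then a submartingale by Step 1, and it is still mixed after $\ell$ revisions with probability at most $\alpha$. If its weight in epoch $k$ is $h>0$, all its firms thus use $s$ in epoch $k+\ell$ with probability at least $h-\alpha\ge(1-2\alpha/\zeta)h$. Since $w$ is affine,
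\[
\E[G_k\mid\F_k]\ge e^{-C\eta}\,w(V(s))\,H_k .
\]

Put $Y_k=G_k-\E[G_k\mid\F_k]$. Given $\F_k$, the contribution of a market to $G_k$ depends only on that market's own random draws, so $\E Y_k^2\le1/K$. As $Y_k$ is $\F_{k+\ell+1}$-measurable, terms more than $\ell$ epochs apart are orthogonal. Therefore
\begin{equation}\label{eq:Y}
\Bigl\|\frac1M\sum_{k\in W}Y_k\Bigr\|\le\Bigl(\frac{2\ell+1}{KM}\Bigr)^{1/2}.
\end{equation}

Let $\tau\ge\tau_0:=M+\ell+2$ and $W_\tau=\{\tau-\ell-M,\dots,\tau-\ell-1\}$. The records of good markets count towards $z_\tau(s)$, so $z_\tau(s)\ge\frac1M\sum_{k\in W_\tau}G_k$. Using $H_k\ge u_k+X_k$, we obtain
\[
I_\tau+\alpha R_\tau\ge\alpha e^{-C\eta}\,w(V(s))\,\frac1M\sum_{k\in W_\tau}u_k,
\]
where $R_\tau=|\frac1M\sum_{W_\tau}X_k|+|\frac1M\sum_{W_\tau}Y_k|$. By \eqref{eq:X} and \eqref{eq:Y}, $\E R_\tau\le C\alpha^{-3/2}(KM)^{-1/2}$. Take logarithms, and use $I_\tau\ge\mu\nu_0$ and Jensen's inequality. This gives
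\begin{equation}\label{eq:logI}
\log\frac{I_\tau}{\alpha w(V(s))}\ge\frac1M\sum_{k\in W_\tau}\log u_k-C\eta-\frac{\alpha R_\tau}{\mu\nu_0}.
\end{equation}

\medskip\noindent\textbf{Step 4: Growth.}
Put $\omega=\rho_-\alpha w(V(s))$, so that $\alpha/C\le\omega\le C\alpha\le1/2$. By concavity,
\[
\log u_{\tau+1}\ge(1-\omega)\log\frac{(1-D_\tau)u_\tau}{1-\omega}+\omega\log\frac{\bar e_\tau I_\tau}{\omega}.
\]
Since $(1-\omega)\log\frac{1-D_\tau}{1-\omega}\ge\omega-D_\tau-C\alpha^2$, it follows that
\[
\frac{\log u_{\tau+1}-\log u_\tau}{\omega}\ge1-\frac{D_\tau}{\omega}-C\alpha+\log\frac{\bar e_\tau}{\rho_-}+\log\frac{I_\tau}{\alpha w(V(s))}-\log u_\tau .
\]
The definition of $D_\tau$ gives $D_\tau/\omega\le z_\tau/w(V)+C(\eta+\mu/\alpha+J_\tau/\alpha)$. Inserting this, \eqref{eq:loge} and \eqref{eq:logI}, we find for $\tau\ge\tau_0$ that
\begin{align*}
1-\frac{z_\tau}{w(V)}+(1-P_\tau)\log\frac{\rho_+}{\rho_-}\le{}&C\Bigl(\eta+\frac\mu\alpha+B_\tau+\frac{J_\tau}\alpha\Bigr)+\frac{\alpha R_\tau}{\mu\nu_0}\\
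&+\frac{\log u_{\tau+1}-\log u_\tau}{\omega}+\frac1M\sum_{k\in W_\tau}(\log u_\tau-\log u_k).
\end{align*}

Sum over $\tau\le t$. For $\tau<\tau_0$, bound the left side by $1+\log(1/\zeta)$. The two terms on the second line telescope, the last one separately for each lag $\tau-k\le M+\ell$. By \eqref{eq:logu} and $\ell\le C/\alpha$, these terms and the initial epochs contribute at most $C(M+1/\alpha)\log(1/(\mu\nu_0))$ in total. Also, $z_\tau$ is the value of $w$ at the mean profit of the preceding $M$ epochs, so $\sum_{\tau\le t}\E z_\tau\le t\,w(\Pi_t)+M$.

Finally, average over $s$. The process does not depend on which $s$ we fixed, and each rule is harmful with probability at most $\delta$. Along every path, therefore, the average of $J_\tau$ is at most $2\alpha\delta$, and that of $B_\tau$ is at most $\delta+m_\tau$. Taking expectations, using \eqref{eq:mixed}, and dividing by $t$ yields \eqref{eq:selection}.
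\end{proof}

\subsection{}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:contest}}]
We use the contraction argument of Shapley (1953). Let $\mathcal G$ be the set of functions $g:2^N\to[0,1]$ with $g(\emptyset)=0$ and $g(N)=1$. For a team $A$, consider the finite zero-sum game in which $A$ chooses a plan to maximize $\E g(A')$ and $N\setminus A$ chooses a plan to minimize it. Let $\Phi g(A)$ be its value in mixed strategies. With the boundary values unchanged, this defines a map $\Phi:\mathcal G\to\mathcal G$.

Under any pair of plans, $A'=N$ with probability at least $\zeta$. Hence $\Phi$ is a contraction in the maximum norm, with modulus $1-\zeta$. Let $v$ be its unique fixed point. The same observation gives $v(A)\ge\zeta$.

Put $g^*(A)=1-g(N\setminus A)$. The firms that copy a member of $N\setminus A$ are exactly those in $N\setminus A'$. So the game that defines $\Phi(g^*)(A)$ is the game that defines $\Phi g(N\setminus A)$, with each payoff $x$ replaced by $1-x$ and the roles of maximizer and minimizer exchanged. By the minimax theorem, $\Phi(g^*)=(\Phi g)^*$. Thus $v^*$ is also a fixed point, and $v=v^*$.

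Let $x_A$ be an optimal mixed strategy of $A$ in the game for $v$. Any behavior strategies of the other firms are equivalent to a lottery over their plans, since their random draws can be made in advance. Hence $x_A$ guarantees $v(A)$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:password}}]
Put $b=(1-\varepsilon)(1-1/|\Gamma|)/2$. Choose an integer $L\le C\log T$ with $ne^{-2b^2L}\le T^{-2}$ and $|\Gamma|^{-L}\le T^{-3}$. If $2L\ge T$, we can take $\delta\ge1$, and any rule is a contender with $v(A)=|A|/n$. Otherwise, let $v$ and $x_A$ be given by Lemma \ref{lem:contest} for epoch length $T-2L$. This $v$ has the required bounds, and $\rho_+=\rho_-$.

A \emph{key} consists of a password $y\in\Gamma^L$ and, for every team $A$ and word $j\in\Gamma^L$, a plan $x_{A,j}$. Draw $y$ uniformly and draw $x_{A,j}$ from $x_A$, all independently.\footnote{Replacing a mixed strategy by a list of independent draws is the sampling idea of Alth\"ofer (1994) and Lipton and Young (1994).} The rule $s$ associated with a key is as follows.
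\begin{enumerate}
\item In periods $1,\dots,L$, play $y$. Let $\hat A$ be the set of firms whose realized actions agree with $y$ in at least $(1/|\Gamma|+b)L$ of these periods.
\item In the next $L$ periods, play uniformly at random. If $\hat A\neq\emptyset$, let $j$ be the sequence of realized actions of the lowest-numbered member of $\hat A$ in these periods.
\item In the last $T-2L$ periods, if $\hat A=N$, play one's part of a fixed profile attaining $V^*$. If $\hat A$ is a team containing one's own position, follow the plan $x_{\hat A,j}$. Otherwise play a fixed action.
\end{enumerate}
These rules belong to $\R$, and the random key defines a lottery over them.

A user of $s$ matches each letter of $y$ independently with probability $1/|\Gamma|+2b$. By Hoeffding's inequality, it is left out of $\hat A$ with probability at most $e^{-2b^2L}$. Hence $V(s)\ge V^*-2L/T-T^{-2}$ for every key.

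Now fix a rule $r$ and a team $A$. Let $A$ use $s$ and let the other firms use $r$. When $y$ is random, its $l$th letter is independent of earlier play and of the period-$l$ action of any firm outside $A$. So such a firm matches the letters independently with probability $1/|\Gamma|$, and it enters $\hat A$ with probability at most $e^{-2b^2L}$. Let $\phi(y)$ be the probability that $\hat A\ne A$ given $y$. Then $\E\phi\le T^{-2}$. By Markov's inequality, $\phi(y)\le1/T$ except with probability $1/T$.

Fix $y$ with $\phi(y)\le1/T$. The law of the first $2L$ periods does not depend on the plans. Given $\hat A=A$, the word $j$ is uniform. Let $A''$ be defined like $A'$, but with the local criterion applied to the average profits of the last $T-2L$ periods. Put
\[
Z_j=\E\bigl[v(A'')\mid\hat A=A,\ j\bigr],
\]
where the expectation is over play and revision, for a fixed key. Given $y$, the number $Z_j\in[0,1]$ depends only on $x_{A,j}$, so the $Z_j$ are independent. After any history of the first $2L$ periods, the firms outside $A$ follow strategies that do not depend on $x_{A,j}$. By Lemma \ref{lem:contest}, each $Z_j$ therefore has mean at least $v(A)$. By Chebyshev's inequality, the average of the $Z_j$ is at least $v(A)-1/T$, except with probability $T^2|\Gamma|^{-L}\le1/T$.

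The profit vectors that define $A'$ and $A''$ differ by at most $2L/T$ in each coordinate, and $\lambda$ is Lipschitz. Outside the two exceptional events, it follows that
\[
\E^{s,r}_Av(A')\ge v(A)-\frac2T-\frac{CL}{T}.
\]
By a union bound over teams, this holds for all $A$ except with probability $2^{n+1}/T$. So the lottery is a $\delta$-contender with $\delta=C(\log T)/T$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:main}}]
Apply Lemma \ref{lem:selection} to the contender of Lemma \ref{lem:password}, with $V=\max\{V^*-\delta,0\}$. The second term on the left of \eqref{eq:selection} is nonnegative, so $w(V)-w(\Pi_t)\le C(\delta+\Delta)$. As $w$ is affine and strictly increasing, the first claim follows.

In a monomorphic market with rule $r$, expected profit is $V(r)$. Hence the expected average of $V(r)$ over all firms and epochs differs from $\Pi_t$ by at most $\frac1t\sum_{\tau\le t}\E m_\tau$. By \eqref{eq:mixed}, this is at most $C(\alpha+1/t)\le C\Delta$.
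\end{proof}

\subsection{}

Both Cournot results use the argument of Vega-Redondo (1997). Suppose that a team $A$ produces $q^W$ and that the other firms have mean output $\bar q$. By convexity of $c$ and the definition of $q^W$, the profit of a member of $A$ exceeds the mean profit of the others, before normalization, by at least
\begin{equation}\label{eq:VR}
p(Q)(q^W-\bar q)-c(q^W)+c(\bar q)\ge\bigl(p(Q)-p(nq^W)\bigr)(q^W-\bar q)\ge0 .
\end{equation}
The last inequality holds because $Q-nq^W=(n-|A|)(\bar q-q^W)$. It is strict if $\bar q\ne q^W$, since $q^W>0$ implies $p(nq^W)>0$.

\begin{proof}[\textbf{Proof of Proposition \ref{prop:trigger}}]
Let $s$ be the trigger rule and let $v(A)=|A|/n$. Then $\rho_+=\rho_-=1$, and $\zeta\le v(A)\le1-\zeta$ for teams because $\zeta\le1/n$. Write $f_A$ for the mean of $f_i$ over $A$. Under a proportional criterion,
\[
\E\bigl[\,|A'|-|A|\ \big|\ f\bigr]=\sum_{i\notin A}\sum_{j\in A}(\lambda_{ij}-\lambda_{ji})=\sigma|A|(n-|A|)(f_A-f_{N\setminus A}).
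\]
Let $A$ use $s$, against any rule. Before the switch to $q^W$, profits are equal except in at most $n\varepsilon T+\sqrt{T\log T}+1$ periods. After it, \eqref{eq:VR} applies in every period without an action mistake. The expected number of periods with an action mistake is at most $n\varepsilon T$. Hence
\[
\E[f_A-f_{N\setminus A}]\ge-2n\varepsilon-\sqrt{(\log T)/T}-1/T .
\]
So no rule is harmful to $s$ for $\delta=C(\varepsilon+\sqrt{(\log T)/T})$.

If all firms use $s$, they switch only if more than $n\varepsilon T+\sqrt{T\log T}$ periods contain an action mistake. By Hoeffding's inequality, this has probability at most $T^{-2}$. Thus $V(s)\ge\pi^C-n\varepsilon-T^{-2}$. Apply Lemma \ref{lem:selection} with $V=V(s)$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:walras}}]
Let $s$ be the constant rule $q^W$. By the strict form of \eqref{eq:VR} and finiteness of $\Gamma$, there is $d>0$ such that any team using $s$ earns at least $d$ more per firm than rivals who share another constant rule. A firm that makes a logit choice therefore copies a firm outside the team with probability at most $\chi=ne^{-\kappa d}$.

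Put $x=\chi(2/\gamma)^n$, and take $\kappa$ so large that $x\le1/2$. Then $\chi\le1/2$, and for every team $A$,
\[
\Pr(A'=N)\ge(\gamma/2)^n,\qquad\zeta\le\Pr(A'=\emptyset)\le\chi\le x .
\]
Let $v(A)=1-x$ for all teams. Then $\zeta\le v(A)\le1-\zeta$, and
\[
\E\, v(A')-v(A)=x\Pr(A'=N)-(1-x)\Pr(A'=\emptyset)\ge0 .
\]
So $s$ is a $0$-contender with $\rho_+/\rho_-=(1-x)/x$. For large $\kappa$, the logarithm of this ratio is at least $\kappa d/2\ge1$. Lemma \ref{lem:selection} gives $(1-S_t)\kappa d/2\le1/w(0)+C\Delta$, as required.
\end{proof}

\begin{proof}[\textbf{Proof of the Remark}]
If $\alpha=0$, the rule profile of each market is a finite Markov chain. From any profile, one firm adopts $r$ by mistake and then all firms copy it, with probability at least $\mu\nu(r)\zeta2^{-n}$. So the chain has a unique invariant distribution. It leaves the profile $(r,\dots,r)$ within two epochs with probability at most $2n\mu$. The invariant probability $x$ of that profile thus satisfies $2n\mu x\ge(1-x)\mu\nu(r)\zeta2^{-n}$, which gives the bound.
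\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Al\'os-Ferrer, C. (2004). Cournot versus Walras in dynamic oligopolies with memory. \emph{International Journal of Industrial Organization} 22, 193--217.
\item Alth\"ofer, I. (1994). On sparse approximations to randomized strategies and convex combinations. \emph{Linear Algebra and its Applications} 199, 339--355.
\item Bergin, J., Bernhardt, D. (2009). Cooperation through imitation. \emph{Games and Economic Behavior} 67, 376--388.
\item Binmore, K., Samuelson, L. (1992). Evolutionary stability in repeated games played by finite automata. \emph{Journal of Economic Theory} 57, 278--305.
\item Ding, X., Weidenholzer, S., Zhang, B. (2025). Evolving rules: Imitation and best response learning in Cournot oligopoly. arXiv:2511.09839.
\item Duersch, P., Oechssler, J., Schipper, B.C. (2012). Unbeatable imitation. \emph{Games and Economic Behavior} 76, 88--96.
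\item Friedman, D., Huck, S., Oprea, R., Weidenholzer, S. (2015). From imitation to collusion: Long-run learning in a low-information environment. \emph{Journal of Economic Theory} 155, 185--205.
\item Fudenberg, D., Maskin, E. (1990). Evolution and cooperation in noisy repeated games. \emph{American Economic Review} 80, 274--279.
\item Garc\'ia, J., van Veelen, M. (2016). In and out of equilibrium I: Evolution of strategies in repeated games with discounting. \emph{Journal of Economic Theory} 161, 161--189.
\item Hofbauer, J., Sigmund, K. (1998). \emph{Evolutionary Games and Population Dynamics}. Cambridge University Press.
\item Juang, W.-T., Sabourian, H. (2021). Rules and mutation: A theory of how efficiency and Rawlsian egalitarianism/symmetry may emerge. Working paper, University of Cambridge.
\item Levine, D.K., Pesendorfer, W. (2007). The evolution of cooperation through imitation. \emph{Games and Economic Behavior} 58, 293--315.
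\item Lipton, R.J., Young, N.E. (1994). Simple strategies for large zero-sum games with applications to complexity theory. \emph{Proceedings of the 26th ACM Symposium on Theory of Computing}, 734--740.
\item Marden, J.R., Young, H.P., Pao, L.Y. (2014). Achieving Pareto optimality through distributed learning. \emph{SIAM Journal on Control and Optimization} 52, 2753--2770.
\item Murase, Y., Baek, S.K. (2023). Grouping promotes both partnership and rivalry with long memory in direct reciprocity. arXiv:2301.07539.
\item Murase, Y., Hilbe, C., Baek, S.K. (2022). Evolution of direct reciprocity in group-structured populations. arXiv:2207.14061.
\item Nowak, M.A. (2026). Simple evolution drives direct reciprocity to maximum payoff in social dilemmas. arXiv:2608.06147.
\item Robson, A.J. (1990). Efficiency in evolutionary games: Darwin, Nash and the secret handshake. \emph{Journal of Theoretical Biology} 144, 379--396.
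\item Schipper, B.C. (2009). Imitators and optimizers in Cournot oligopoly. \emph{Journal of Economic Dynamics and Control} 33, 1981--1990.
\item Schlag, K.H. (1998). Why imitate, and if so, how? A boundedly rational approach to multi-armed bandits. \emph{Journal of Economic Theory} 78, 130--156.
\item Shapley, L.S. (1953). Stochastic games. \emph{Proceedings of the National Academy of Sciences} 39, 1095--1100.
\item van Veelen, M., Garc\'ia, J., Rand, D.G., Nowak, M.A. (2012). Direct reciprocity in structured populations. \emph{Proceedings of the National Academy of Sciences} 109, 9929--9934.
\item Vega-Redondo, F. (1997). The evolution of Walrasian behavior. \emph{Econometrica} 65, 375--384.
\item Wang, H., Wu, M. (2026). How learning selects equilibria and when it leads to collusion. arXiv:2610.36306.
\end{list}

\end{document}
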